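\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz-cd,parskip}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
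\newcommand{\spe}{\operatorname{sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title[Quadratic Segre indices of linear spaces]{Quadratic Segre indices of linear spaces on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local Euler class of a simple odd-dimensional linear space on a complete intersection is computed by a product of indices of Segre involutions. The result holds over every field and needs no genericity assumption, and it extends to multiple isolated linear spaces by specialization. Espreafico, McKean, and Pauli proved the case of lines on general hypersurfaces over perfect fields of characteristic not 2. We also remove the characteristic 0 hypothesis from their count of lines, and we disprove three further strengthenings.
\end{abstract}

\maketitle

\section{Introduction}
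The results are stated first. Earlier work is discussed in Section~\ref{sec:motivation}, and the method in Section~\ref{sec:ideas}.

Espreafico, McKean, and Pauli \cite[Theorem~1.2]{EMP} describe the weight of a line in the enriched count of lines on a hypersurface by means of involutions of that line. They assume that the hypersurface is general and that the field is perfect of characteristic not 2. We remove these assumptions. We also replace hypersurfaces by complete intersections, and lines by linear spaces of any odd dimension.

\begin{setup}\label{setup}
Let $k$ be any field. Fix an odd integer $r\geq1$, degrees $d_1,\ldots,d_c\geq2$, and an integer $n$ such that
\begin{equation}\label{eq:numerics}
\sum_i\binom{d_i+r}{r}=(r+1)n,\qquad\sum_i\binom{d_i+r}{r+1}\equiv n\pmod 2.
\end{equation}
Let $\mc S$ be the tautological bundle on the Grassmannian $\mb G$ of $r$-planes in $\P^{n+r}$. Conditions~\eqref{eq:numerics} say that $\mc E=\bigoplus_i\Sym^{d_i}(\mc S^\vee)$ has rank $\dim\mb G$ and is relatively orientable, which is what an enriched count requires. Let $F=(F_1,\ldots,F_c)$ be arbitrary forms of degrees $d_i$, and put $X=\mb V(F)$. The $r$-planes on $X$ are the zeros of a section $\sigma_F$ of $\mc E$. A plane $\Lambda\subset X$ is \emph{isolated} if it is an isolated zero, and \emph{simple} if the zero scheme is \'etale over $k$ at $\Lambda$.

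Put $m=n\binom{r+1}{2}$. After choosing coordinates on $\Lambda$, we attach to it a rational curve $\mc G(\Lambda)$ of degree $2m-2$ in $\P^{m-1}_{k(\Lambda)}$ (Definition~\ref{def:gauss}). For a line on a hypersurface, this is the usual Gau\ss{} curve and involves no choice. Suppose that $\Lambda$ is simple. Projection from a $(2m-4)$-secant $(m-3)$-plane of $\mc G(\Lambda)$ is a map $\P^1\to\P^1$ of degree 2, and so gives a \emph{Segre involution}. There may be infinitely many secants, but the involutions always form a finite scheme $B$ of length $\binom m2$. The involution at $b\in B$ is represented by a matrix whose square is a scalar $\alpha_b\in k(b)^\times$. In characteristic not 2, its fixed points are defined over $k(b)(\sqrt{\alpha_b})$.

Writing $e_b$ for the length of $\mc O_{B,b}$, we define the \emph{Segre index}
\[\seg(F,\Lambda):=\Tr_{k(\Lambda)/k}\Big\langle\prod_{b\in B}\N_{k(b)/k(\Lambda)}(\alpha_b)^{e_b}\Big\rangle\in\GW(k).\]
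If $\Lambda$ is isolated but not simple, then $\seg(F,\Lambda)$ is the limit of the sum of the Segre indices of the simple planes into which $\Lambda$ deforms (Definition~\ref{def:multiple}).
\end{setup}

\begin{thm}[Main Theorem]\label{thm:main}
In Setup~\ref{setup}, give $\mc E$ the relative orientation of Section~\ref{sec:local}. Then every isolated $r$-plane $\Lambda\subset X$ satisfies
\[\ind_\Lambda\sigma_F=\seg(F,\Lambda).\]
In particular, $\seg(F,\Lambda)$ is independent of the choices in its definition.
\end{thm}

Combining this with the Euler numbers computed by Bachmann and Wickelgren \cite{BW23} gives an enriched count.

\begin{thm}\label{thm:count}
In Setup~\ref{setup}, suppose that $X$ contains only finitely many $r$-planes. Let $e_{\mb C}$ and $e_{\mb R}$ be the complex and real Euler numbers of $\mc E$. Then
\[\sum_{\Lambda\subset X}\seg(F,\Lambda)=e_{\mb R}\langle1\rangle+\frac{e_{\mb C}-e_{\mb R}}{2}\,\mb H\]
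in $\GW(k)$.
\end{thm}

For lines on a hypersurface of degree $2n-1$ one has $e_{\mb R}=(2n-1)!!$, and this count is proved in \cite[Theorem~1.3]{EMP} for general $X$ in characteristic 0. The characteristic enters there through a count of secants, which \cite[Remark~3.4]{EMP} expects to hold over all fields. We confirm this as well.

\begin{thm}\label{thm:castelnuovo}
Let $n\geq3$, and let $X\subset\P^{n+1}$ be a general hypersurface of degree $2n-1$ over a field of any characteristic. Then every line on $X$ is simple, its scheme $B$ is geometrically reduced, and its Gau\ss{} curve has exactly $\binom n2$ geometric $(2n-4)$-secant $(n-3)$-planes.
\end{thm}

One could ask for still more: a formula for planes of every dimension, which uses only the tangent spaces of $X$ along $\Lambda$, and whose individual involutions involve no choice. Each of these three requests is impossible. Call an automorphism $g$ of a line $\ell\subset X$ a \emph{symmetry of the Gau\ss{} map} if it extends to a projective transformation carrying $T_pX$ to $T_{g(p)}X$ for all $p\in\ell$.

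\begin{thm}\label{thm:limits}
Let $k=\Q$.
\begin{enumerate}[(i)]
\item For even $r$, the local index of a simple rational $r$-plane is not a projective invariant of $(X,\Lambda)$, for any relative orientation.
\item The local index of an isolated multiple line on a quintic threefold is not determined by its Gau\ss{} curve.
\item There is a Zariski dense set of pairs $(X,\ell)$, with $\ell$ a simple rational line on an intersection $X$ of two cubics in $\P^5$, that have the following property. No zero-cycle $\sum e_b[b]$ of involutions of $\ell$ that is invariant under the symmetries of the Gau\ss{} map satisfies $\ind_\ell\sigma_F=\langle\prod_b\N_{k(b)/k}(\alpha_b)^{e_b}\rangle$.
\end{enumerate}
\end{thm}

By (iii), some auxiliary choice is unavoidable in Setup~\ref{setup}, even for general $X$. We do not decide whether the choice can be avoided in the special case $c=1$, $r>1$.

\subsection{Motivation}\label{sec:motivation}
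The local index of a simple plane is given by a Jacobian determinant up to squares. The problem is to read this square class from the geometry of $X$ along the plane.

\subsubsection{Over the reals}
Segre \cite{Seg42} divided the real lines on a cubic surface into two types, according to whether an involution of the line has real fixed points. Finashin--Kharlamov \cite{FK13} and Okonek--Teleman \cite{OT14} identified these types with local Euler numbers and computed the signed count in all degrees. Finashin and Kharlamov \cite{FK21} then introduced the involutions given by secants of the Gau\ss{} curve, and proved that they compute the sign of a real line on a hypersurface.

These papers point beyond lines on hypersurfaces. Okonek and Teleman ask for a geometric interpretation of the sign of a simple real line on a complete intersection. The introduction of \cite{FK21} expresses the hope that Segre indices will shed light on the signed count of odd-dimensional planes from \cite{FK15}. Theorem~\ref{thm:main} addresses both points, and we do not know of an earlier version of it in these cases even for $k=\mb R$.

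\subsubsection{Over other fields}
The quadratic form of Segre's description is due to Kass and Wickelgren \cite{KW21} for cubic surfaces, to Pauli \cite{Pau22} for quintic threefolds, and to Espreafico, McKean, and Pauli \cite{EMP} for general hypersurfaces of any degree $2n-1$. Bachmann and Wickelgren \cite{BW23} computed the total count for linear spaces on complete intersections, with the local terms expressed as Jacobians.

The genericity assumption of \cite{EMP} is an obstacle to going further, for two reasons. The product over secants is undefined for some simple lines (Example~\ref{ex:infinite}). Also, the curves that we attach to complete intersections and to higher-dimensional planes are very special, even when $X$ is general.

\subsection{Ideas behind the proof}\label{sec:ideas}
The first idea is to parameterize involutions instead of secants. As in the conic models of \cite{FK21,EMP}, involutions of $\P^1$ are the points of a projective plane that lie off a conic. We cut out the Segre involutions in this plane by the minors of a multiplication map. Along the conic, this map is the Jacobian. For a simple line the resulting scheme therefore misses the conic, which forces it to be finite.

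These finite schemes form a flat family over $\Z$ on the whole locus where the Jacobian determinant $\Delta$ is invertible. The product of indices is thus represented by a unit on this locus, which must be $\pm\Delta^j$. A single example fixes the sign and the parity of $j$. The plan of comparing divisors and then checking an example comes from \cite{FK21,EMP}; the flat family is what makes it apply to every simple line in every characteristic.

The second idea is a reduction to rational curves. We pull back along $\P^1\times\P^{r-1}\to\P^r$ and twist by an Ulrich line bundle in the sense of \cite{ES03}. This produces a rational curve whose determinant is the $r$-th power of the Jacobian determinant of $\Lambda$. Since $r$ is odd, the square class is unchanged.

Multiple planes are handled by the dynamic method of Pauli \cite{Pau22}, Pauli--Wickelgren \cite{PW21}, and McKean \cite{McK22}. It requires the simple case over $k((t))$, which is imperfect in positive characteristic.

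\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:local} fixes the orientation and recalls the Jacobian formula.
\item Section~\ref{sec:segre} constructs the scheme of Segre involutions of a rational curve and proves Theorem~\ref{thm:castelnuovo}.
\item Section~\ref{sec:gauss} constructs the Gau\ss{} curve of an $r$-plane.
\item Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:count}.
\item Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}.
\end{itemize}

\subsection{Conventions}
The ring $\GW(k)$ is the Grothendieck--Witt ring of symmetric bilinear forms, and $\mb H=\langle1\rangle+\langle-1\rangle$. A plane is a closed point of $\mb G$. For non-zero elements of a field $K$, we write $a\sim a'$ if $a/a'$ is a square in $K$. We write $S_j$ for the forms of degree $j$ in $u,v$, with ordered basis $u^j,u^{j-1}v,\ldots,v^j$.

\section{The local index}\label{sec:local}
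This section is standard. Let $z=(z_0,\ldots,z_r)$, and for a field $K$ put $E=\bigoplus_iK[z]_{d_i}$. Fix an ordering of the monomial basis of $E$.

Let $\mc V$ be the tautological quotient bundle on $\mb G$. Local frames $z_0,\ldots,z_r$ of $\mc S^\vee$ and $\epsilon_1,\ldots,\epsilon_n$ of $\mc V$ give the frame $z_0\epsilon_1,\ldots,z_r\epsilon_1,\ldots,z_0\epsilon_n,\ldots,z_r\epsilon_n$ of $T\mb G$ and the monomial frame of $\mc E$. A change of frames by $(g,h)\in\GL_{r+1}\times\GL_n$ multiplies their top exterior products by $(\det g)^n(\det h)^{r+1}$ and $(\det g)^w$ respectively, where $w=\sum_i\binom{d_i+r}{r+1}$. These frames therefore define an isomorphism
\[\det\mc E\otimes\omega_{\mb G}\cong\Big((\det\mc S^\vee)^{(w-n)/2}\otimes(\det\mc V)^{-(r+1)/2}\Big)^{\otimes2}\]
over $\Z$. This is our relative orientation.

The ordering of monomials affects the orientation only by a global sign. For $r=1$ we put $(z_0,z_1)=(u,v)$ and list the bases of $S_{d_1},\ldots,S_{d_c}$ in turn, which agrees with \cite{EMP} when $c=1$. For $r>1$ the sign is fixed in Section~\ref{sec:gauss}.

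\subsection{Computing the local index}
Let $\Lambda\subset X$ and $K=k(\Lambda)$. Choose coordinates $[z_0:\ldots:z_r:x_1:\ldots:x_n]$ over $K$ with $\Lambda=\mb V(x_1,\ldots,x_n)$, and write
\[F_i\equiv\sum_{j=1}^nx_jP_{ij}(z)\mod(x_1,\ldots,x_n)^2,\qquad P_j=(P_{1j},\ldots,P_{cj}).\]
The planes near $\Lambda$ are the graphs $x_j=l_j(z)$ of linear forms. In this chart the derivative of $\sigma_F$ at $\Lambda$ is
\[A_P:K[z]_1^{\oplus n}\to E,\qquad(l_1,\ldots,l_n)\mapsto\sum_jl_jP_j.\]
Hence $\Lambda$ is simple if and only if $\det A_P\neq0$. In that case $K/k$ is separable, and the local index is the trace of the Jacobian in oriented frames \cite[Section~4]{KW21}:
\begin{equation}\label{eq:jacobian}
\ind_\Lambda\sigma_F=\Tr_{K/k}\langle\det A_P\rangle.
\end{equation}

\section{The Segre scheme of a rational curve}\label{sec:segre}
In this section $K$ is any field, $m\geq2$ is any integer, and $G=(G_1,\ldots,G_m)$ is a tuple in $S_{2m-2}$. Put
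\[A_G:S_1^{\oplus m}\to S_{2m-1},\qquad(l_1,\ldots,l_m)\mapsto\sum_jl_jG_j.\]
We call $G$ \emph{balanced} if $\det A_G\neq0$. The $G_j$ are then linearly independent and have no common zero, so they parameterize a rational curve of degree $2m-2$ in $\P^{m-1}$. The parameterization need not be birational.

\subsection{The plane of involutions}
Let $\Pi\cong\P^2$ be the plane of pencils in $S_2$. The point $b=[b_0:b_1:b_2]$ corresponds to
\[L_b=\{f_0u^2+f_1uv+f_2v^2:b_0f_0+b_1f_1+b_2f_2=0\}.\]
These pencils are the fibers of the bundle $\mc L$ in the exact sequence
\begin{equation}\label{eq:euler}
0\to\mc L\to S_2\otimes\mc O\to\mc O(1)\to0.
\end{equation}
Let $q=b_1^2-b_0b_2$ and $Q=\mb V(q)$. The point $[s^2:st:t^2]$ of $Q$ is the pencil of forms vanishing at $[s:t]$. Thus $Q$ consists of the pencils $l\cdot S_1$ with $l\in S_1$, which are those with a base point. If $b$ is the cross product of the coefficient vectors of $f$ and $g$, then $L_b$ is spanned by $f$ and $g$, and $q(b)=\Res(f,g)$.

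For $b\notin Q$, the form $(u-tv)(u-t'v)$ lies in $L_b$ exactly when $t'=(b_1t-b_0)/(b_2t-b_1)$. The involution exchanging the roots of each member of $L_b$ therefore has matrix
\[M_b=\begin{pmatrix}b_1&-b_0\\b_2&-b_1\end{pmatrix},\qquad M_b^2=q(b)\cdot I.\]
Its \emph{index} is the class $\alpha_b$ of $q(b)$ in $K(b)^\times/(K(b)^\times)^2$. In characteristic not 2, the fixed points are the eigenlines for $\pm\sqrt{q(b)}$, so this is the index used in \cite{EMP}. In characteristic 2 we use the same definition. There the one inseparable pencil, spanned by $u^2$ and $v^2$, gives the identity map and has index 1.

\subsection{The Segre scheme}
\begin{defn}
The \emph{Segre scheme} $B_G\subseteq\Pi$ is the subscheme defined by the maximal minors of
\[\mu_G:\mc L^{\oplus m}\to S_{2m}\otimes\mc O,\qquad(h_1,\ldots,h_m)\mapsto\sum_jh_jG_j.\]
\end{defn}

The two bundles have ranks $2m$ and $2m+1$. The definition makes sense over any ring and commutes with base change.

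\begin{prop}\label{prop:finite}
If $G$ is balanced, then $B_G$ is disjoint from $Q$ and finite of length $\binom m2$. Otherwise $B_G$ contains $Q$.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. At the point $l\cdot S_1$ of $Q$, the map $\mu_G$ is $A_G$ followed by multiplication by $l$. It is injective if and only if $G$ is balanced. This proves both assertions about $Q$.

Suppose that $G$ is balanced. Every curve in $\Pi$ meets $Q$, so $B_G$ is finite. By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis95}, if the maximal minors of a $(2m+1)\times2m$ matrix generate an ideal of depth at least 2, then they identify the cokernel of the matrix with that ideal. Since $\det\mc L=\mc O(-1)$, we obtain an exact sequence
\[0\to\mc L^{\oplus m}\to\mc O^{\oplus(2m+1)}\to\mc O(m)\to\mc O_{B_G}(m)\to0.\]
By \eqref{eq:euler} we have $\chi(\mc L)=0$. The length of $B_G$ is thus $\binom{m+2}{2}-(2m+1)=\binom m2$.
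\end{proof}

\begin{defn}\label{def:nu}
For balanced $G$, let $e_b$ be the length of the local ring of $B_G$ at $b$, and put
\[\nu(G):=\prod_{b\in B_G}\N_{K(b)/K}(\alpha_b)^{e_b}\in K^\times/(K^\times)^2.\]
\end{defn}

Let $s$ be any generator of $\mc O(1)|_{B_G}$. Computing the determinant of multiplication by $q/s^2$ along a composition series of $\mc O(B_G)$ gives
\begin{equation}\label{eq:norm}
\nu(G)\sim\N_{\mc O(B_G)/K}(q/s^2).
\end{equation}
No separability is needed for this.

\subsection{Secants}
Let $G$ be balanced and $m\geq3$. A \emph{secant} is an $(m-3)$-plane in $\P^{m-1}$ whose preimage in $\P^1$ has degree at least $2m-4$. Let $W\subset S_{2m-2}$ be the span of the $G_j$.

\begin{lemma}\label{lem:secants}
Over any extension of $K$, secants correspond bijectively to pairs consisting of a rational point $b$ of $B_G$ and a line in $\ker\mu_G(b)$. The hyperplanes through the secant cut out a fixed divisor of degree exactly $2m-4$ plus the pencil $L_b$. If $e_b=1$, then $b$ comes from exactly one secant.
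\end{lemma}
\begin{proof}
A secant is a two-dimensional subspace $W'\subseteq W$ whose greatest common divisor $D$ has degree at least $2m-4$. If $\deg D=2m-3$, then $uD,vD\in W$, and the relation $v(uD)-u(vD)=0$ gives a non-zero element of $\ker A_G$. Hence $W'=D\cdot L_b$ with $\deg D=2m-4$ and $b\notin Q$.

For $b\notin Q$, choose a basis $f,g$ of $L_b$. These forms are coprime. So the kernel of $\mu_G(b):L_b\otimes W\to S_{2m}$ consists of the tensors $f\otimes Dg-g\otimes Df$ with $D\in S_{2m-4}$ and $D\cdot L_b\subseteq W$. This gives the bijection.

If the kernel has dimension at least 2, then in a suitable local frame two columns of $\mu_G$ vanish at $b$. All maximal minors then lie in $\mathfrak m_b^2$, so $e_b\geq3$.
\end{proof}

Thus, when $B_G$ is geometrically reduced, $\nu(G)$ is the product over secants that appears in \cite[Setup~1.1]{EMP}.

\begin{ex}\label{ex:infinite}
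Let $f,g\in S_2$ be coprime and $G_j=f^{m-j}g^{j-1}$. A relation $\sum l_jG_j=0$ forces $f\mid l_m$, so $l_m=0$, and inductively all $l_j$ vanish. Hence $G$ is balanced. Each form of degree $m-2$ in $f$ and $g$ gives a secant, so the secants form a $\P^{m-2}$. On the other hand, if $D\cdot L_b\subseteq W$, then the degree 2 map defined by $L_b$ factors through $[f:g]$. So $B_G$ is supported at a single point, and $\nu(G)\sim\Res(f,g)^{\binom m2}$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:castelnuovo}]
We work over $\overline k$. For a line on a hypersurface we have $m=n$, and the Gau\ss{} curve is $G=(P_1,\ldots,P_n)$. Call $G$ \emph{good} if it is balanced and $B_G$ is reduced. This is an open condition. Indeed, in a family of balanced tuples the Segre schemes are finite over the base, and the non-reduced fibers are those meeting the support of the relative differentials.

Choose pairwise coprime $h_1,\ldots,h_n\in S_2$, any three of which are linearly independent, and put $G_j=\prod_{i\neq j}h_i$. A relation $\sum l_jG_j=0$ forces $h_j\mid l_j$ for all $j$, so $G$ is balanced. Since $h_iG_i=h_jG_j$, the pencil spanned by $h_i$ and $h_j$ lies in $B_G$. These are $\binom n2$ distinct points, so $G$ is good by Proposition~\ref{prop:finite}.

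The pairs $(F,\ell)$ with $F|_\ell=0$ form a vector bundle over $\mb G$, whose total space has the same dimension as the space of forms. The pairs that are not good form a proper closed subset, which therefore does not dominate the space of forms. So all lines on a general $X$ are good, and Lemma~\ref{lem:secants} counts their secants.
\end{proof}

\section{The Gau\ss{} curve of a linear space}\label{sec:gauss}
We return to a plane $\Lambda\subset X$, with the notation of Section~\ref{sec:local} and $m=n\binom{r+1}2$. Multiplying a linear binary form by a binary form of degree $r-1$ defines a morphism
\[\pi:\P^1\times\P^{r-1}\to\Lambda,\qquad z_j=uy_{j+1}+vy_j\quad(0\leq j\leq r).\]
Here $y_1,\ldots,y_r$ are coordinates on $\P^{r-1}$, and $y_0=y_{r+1}=0$. Put $R_{a,a'}=S_a\otimes K[y]_{a'}$. The next lemma is an explicit form of the known fact that $\mc O(0,1)$ is an Ulrich bundle on the Segre variety $\P^1\times\P^{r-1}$; compare \cite[Section~2]{ES03}.

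\begin{lemma}\label{lem:ulrich}
For every $d\geq0$, the map
\[\beta_d:K[z]_d^{\oplus r}\to R_{d,d+1},\qquad(g_1,\ldots,g_r)\mapsto\sum_sy_s\,\pi^*g_s\]
is an isomorphism. The same holds with $\Z$ in place of $K$.
\end{lemma}
\begin{proof}
Both sides are free of rank $r\binom{d+r}{r}=(d+1)\binom{d+r}{r-1}$, so it suffices to prove surjectivity. This is clear for $d=0$. Modulo the image of $\beta_1$ we have
\[uy_iy_j\equiv-vy_{i-1}y_j\equiv uy_{i-1}y_{j+1}\qquad(1\leq i,j\leq r).\]
Repeating this until an index reaches $0$ or $r+1$ gives $uy_iy_j\equiv0$. Then also $vy_iy_j\equiv-uy_{i+1}y_j\equiv0$. Hence $R_{1,2}=\pi^*K[z]_1\cdot R_{0,1}$. Multiplying by $R_{d-1,d-1}$ gives $R_{d,d+1}=\pi^*K[z]_1\cdot R_{d-1,d}$, and we conclude by induction on $d$.
\end{proof}

\subsection{Defining the curve}
Number the pairs $(i,\text{monomial of degree }d_i+1\text{ in }y)$ by $a=1,2,\ldots$, in increasing order of $i$, and put $\delta_a=d_i$. Then $\bigoplus_iR_{d_i,d_i+1}=\bigoplus_aS_{\delta_a}$. By Lemma~\ref{lem:ulrich}, we have $\sum_a(\delta_a+1)=r\dim E=2m$.

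A \emph{weight} is a tuple $\gamma$ of forms $\gamma_a\in S_{2m-1-\delta_a}$. We regard it as the $K[u,v]$-linear map
\[\gamma:\bigoplus_iK[u,v]\otimes K[y]_{d_i+1}\to K[u,v]\]
that sends the $a$-th monomial to $\gamma_a$. The \emph{standard weight} is
\[\gamma_a=u^{\sum_{a'>a}(\delta_{a'}+1)}\,v^{\sum_{a'<a}(\delta_{a'}+1)}.\]
It maps the monomial basis of $\bigoplus_aS_{\delta_a}$ bijectively, and in order, onto that of $S_{2m-1}$.

\begin{defn}\label{def:gauss}
The \emph{Gau\ss{} curve} $\mc G(\Lambda)$ is the tuple of the $m$ forms
\[\gamma(y_sy_t\,\pi^*P_j)\in S_{2m-2},\qquad1\leq j\leq n,\quad1\leq s\leq t\leq r.\]
Unless stated otherwise, $\gamma$ is the standard weight. The scheme $B$ of Setup~\ref{setup} is $B_{\mc G(\Lambda)}$.
\end{defn}

\begin{rem}
Here is the geometric meaning. For $p\in\P^1$, the map $\pi$ identifies $\{p\}\times\P^{r-1}$ with a hyperplane $H_p\subset\Lambda$. The sections of $N_{\Lambda/\P^{n+r}}(1)$ over $H_p$ form the space $K[y]_2^{\oplus n}=K^m$. The value of $\mc G(\Lambda)$ at $p$ is a linear form on this space that vanishes on all sections tangent to $X$.

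The map $\pi$ also identifies $\Lambda$ with $\Sym^r\P^1$. So a Segre involution acts on $\Lambda$ itself through $\Sym^rM_b$. The square of this matrix is $q(b)^r\sim\alpha_b$.
\end{rem}

\begin{ex}
For $r=1$, the curve $\mc G(\ell)$ is the usual Gau\ss{} curve of $\ell$ on the hypersurface $\mb V(\sum_i\gamma_iF_i)\supseteq X$ of degree $2n-1$. If $c=1$, this hypersurface is $X$. For two cubics in $\P^5$ it is $\mb V(u^4F_1+v^4F_2)$, and the Segre involutions come from the quadrisecants of a space sextic. For a 3-plane on a cubic sevenfold we have $m=30$, so there are 435 involutions counted with multiplicity.
\end{ex}

\subsection{Comparing determinants}
Let $\beta:(K[z]_1^{\oplus n})^{\oplus r}\to R_{1,2}^{\oplus n}=S_1^{\oplus m}$ be the isomorphism given by $n$ copies of $\beta_1$. For a weight $\gamma$, define
\[\overline\gamma:E^{\oplus r}\to S_{2m-1},\quad(g_s)\mapsto\gamma\Big(\sum_sy_s\,\pi^*g_s\Big),\qquad\kappa(\gamma):=\frac{\det\overline\gamma}{\det\beta}.\]
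The scalar $\kappa(\gamma)$ does not involve $F$ or $\Lambda$.

For the standard weight, $\beta$ and $\overline\gamma$ are isomorphisms over $\Z$ by Lemma~\ref{lem:ulrich}, so $\kappa(\gamma)=\pm1$. If $r=1$, both matrices are the identity. If $r>1$, transposing two monomials in the basis of $E$ multiplies $\kappa(\gamma)$ by $(-1)^r=-1$. We order the monomials of $E$ so that \emph{the standard weight has $\kappa(\gamma)=1$}. This fixes the sign left open in Section~\ref{sec:local}.

\begin{prop}\label{prop:reduction}
For every weight $\gamma$ we have $\det A_{\mc G(\Lambda)}=\kappa(\gamma)\cdot(\det A_P)^r$. In particular, for the standard weight, $\Lambda$ is simple if and only if $\mc G(\Lambda)$ is balanced.
\end{prop}
\begin{proof}
The diagram
\[\begin{tikzcd}[column sep=large]
(K[z]_1^{\oplus n})^{\oplus r}\arrow[r,"A_P^{\oplus r}"]\arrow[d,"\beta"']&E^{\oplus r}\arrow[d,"\overline\gamma"]\\
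S_1^{\oplus m}\arrow[r,"A_{\mc G(\Lambda)}"]&S_{2m-1}
\end{tikzcd}\]
commutes. Indeed, since $\gamma$ is $K[u,v]$-linear, both composites send $(l_{js})$ to $\gamma\big(\sum_{j,s}y_s\,\pi^*(l_{js}P_j)\big)$. Now take determinants.
\end{proof}

\section{The local index is the Segre index}\label{sec:proof}
The main step is the following statement about rational curves. Its proof uses two lemmas, which are established in Section~\ref{sec:lemmas}.

\begin{thm}\label{thm:curve}
Every balanced tuple $G$ over any field $K$ satisfies $\nu(G)\sim\det A_G$.
\end{thm}
\begin{proof}
Let $O$ be the polynomial ring over $\Z$ in the coefficients of a universal tuple, and let $\Delta\in O$ be the determinant of its matrix $A$. Balanced tuples over $K$ are the $K$-points of $U=\Spec O[1/\Delta]$. Let $\mc B\subset\Pi\times U$ be the universal Segre scheme.

By Proposition~\ref{prop:finite}, the proper morphism $\mc B\to U$ has finite fibers of constant length. It is therefore finite, and it is locally free because $U$ is reduced. By the same proposition, $q$ vanishes nowhere on $\mc B$.

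A finite locally free morphism has a norm on line bundles and their sections, which is multiplicative and commutes with base change \cite[6.5]{EGA}. The norm of $\mc O(1)|_{\mc B}$ is a line bundle on $U$. It has a generator $\epsilon$, since $O[1/\Delta]$ is a unique factorization domain. Thus $\N(q)=\omega\,\epsilon^{2}$ for a unit $\omega\in O[1/\Delta]$. By \eqref{eq:norm},
\[\nu(G)\sim\omega(G)\]
for every balanced $G$ over every field.

The polynomial $\Delta$ is irreducible in $O$ (Lemma~\ref{lem:irreducible}), so $\omega=\pm\Delta^j$ for some $j\in\Z$. Lemma~\ref{lem:example} gives a tuple over $\Q(t)$ with $\Delta(G)=t$ and $\nu(G)\sim t$. Hence $\pm t^j\sim t$ in $\Q(t)$. It follows that the sign is $+$ and that $j$ is odd.
\end{proof}

\subsection{One example and irreducibility}\label{sec:lemmas}
\begin{lemma}\label{lem:example}
Over $\Q(t)$, put $f=u^2+uv$, $g=(1-t)uv+v^2$, and
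\[G_1=u^{2m-4}f,\qquad G_2=u^{2m-4}g,\qquad G_j=u^{2m-2j}v^{2j-2}\quad(3\leq j\leq m).\]
Then $\det A_G=t$ and $\nu(G)\sim t$.
\end{lemma}
\begin{proof}
The matrix $A_G$ is block diagonal. Its blocks are the Sylvester matrix of $f$ and $g$, which has determinant $t$, and an identity matrix.

A point $b\in B_G$ with $b_0=0$ has $q(b)=b_1^2$, so it contributes a square to $\nu(G)$. On the chart $b_0=1$, the bundle $\mc L$ has the frame $uv-b_1u^2$, $v^2-b_2u^2$. Index the rows of $\mu_G$ by the exponent of $v$. The four columns belonging to $G_1$ and $G_2$ are supported in rows $0,\ldots,4$, where they form the matrix $\mu_{(f,g)}$. For $j\geq3$, the last non-zero entries of the two columns belonging to $G_j$ equal 1 and lie in rows $2j-1$ and $2j$. Hence
\[\mu_G=\begin{pmatrix}\mu_{(f,g)}&*\\0&T\end{pmatrix}\]
with $T$ unitriangular, and $B_G$ coincides with $B_{(f,g)}$ on this chart.

The scheme $B_{(f,g)}$ has length 1 by Proposition~\ref{prop:finite}, and it contains the pencil spanned by $f$ and $g$. This pencil is the point $[1:-1:1-t]$, at which $q=t$.
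\end{proof}

The geometric part of the next proof follows \cite[Proposition~3.2.3]{FK21}.

\begin{lemma}\label{lem:irreducible}
The polynomial $\Delta$ is irreducible in $O$.
\end{lemma}
\begin{proof}
It is non-constant by Lemma~\ref{lem:example}. Suppose that $\sum l_jG_j=0$ is a non-trivial relation over $\overline\Q$. If the $l_j$ are proportional, then the $G_j$ are linearly dependent, which is a condition of codimension $m\geq2$. Otherwise, after acting by $\GL_m$, we have $(l_j)=(v,-u,0,\ldots,0)$. Then $G=(uD,vD,G_3,\ldots,G_m)$ for some $D\in S_{2m-3}$. The tuples of this second kind form the image of the irreducible variety $\GL_m\times S_{2m-3}\times S_{2m-2}^{m-2}$. Since $\mb V(\Delta)$ has pure codimension 1, it is irreducible.

Consequently $\Delta=a\Delta_0^j$, where $a\in\Z$ and $\Delta_0\in O$ is irreducible. The tuple of Lemma~\ref{lem:example} gives $t=a\Delta_0(G)^j$ in $\Z[t]$. So $a=\pm1$ and $j=1$.
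\end{proof}

\subsection{Simple planes}
\begin{proof}[Proof of Theorem~\ref{thm:main} for simple $\Lambda$]
By Proposition~\ref{prop:reduction}, the curve $\mc G(\Lambda)$ is balanced, and by definition $\seg(F,\Lambda)=\Tr_{K/k}\langle\nu(\mc G(\Lambda))\rangle$ with $K=k(\Lambda)$. Since $r$ is odd, Theorem~\ref{thm:curve} and Proposition~\ref{prop:reduction} give
\[\nu(\mc G(\Lambda))\sim\det A_{\mc G(\Lambda)}=(\det A_P)^r\sim\det A_P.\]
Now apply \eqref{eq:jacobian}.
\end{proof}

The proof shows that the standard weight may be replaced by any weight for which $\kappa(\gamma)$ is a non-zero square. For lines in codimension two, the auxiliary choice can instead be a center of projection.

\begin{cor}\label{cor:projection}
Let $r=1$ and $c=2$, with $d_1,d_2$ odd. Let $\ell\subset X$ be simple, and let $o$ be a $k(\ell)$-point lying on none of the tangent spaces $T_pX$ along $\ell$. Let $G^o$ be the Gau\ss{} curve of the projection from $o$, which sends $p$ to the hyperplane spanned by $o$ and $T_pX$. Then
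\[\ind_\ell\sigma_F=\Tr_{k(\ell)/k}\big\langle\Res(\partial_oF_1|_\ell,\partial_oF_2|_\ell)\cdot\nu(G^o)\big\rangle.\]
\end{cor}
\begin{proof}
Choose coordinates in which $\partial_o=\partial/\partial x_1$. The two polars are the entries of $P_1=(f,g)$, and they are coprime by hypothesis. The curve $G^o$ has the $n-1$ components $fP_{2j}-gP_{1j}\in S_{2n-4}$, for $j\geq2$. The sequence
\[0\to S_1\xrightarrow{\ \cdot P_1\ }S_{d_1}\oplus S_{d_2}\xrightarrow{(h_1,h_2)\mapsto fh_2-gh_1}S_{2n-3}\to0\]
is exact. Its determinant $\rho(f,g)$ satisfies $\det A_{G^o}=\rho(f,g)\det A_P$.

The sequence is also exact for universal $f,g$ over $\Z$, once the irreducible polynomial $\Res(f,g)$ is inverted. So $\rho=\pm\Res(f,g)^j$. Both $\rho$ and the resultant have degree $2n-4$ in the coefficients of $(f,g)$, so $j=1$.

To find the sign, take $P_1=(u^{d_1-1},v^{d_2-1})$. Let $P_2,\ldots,P_n$ be the monomial basis vectors of $S_{d_1-1}\oplus S_{d_2-1}$ with even exponents, other than $(u^{d_1-1},0)$. Up to sign, the components of $G^o$ are the monomials of $S_{2n-4}$ with even exponents. Both determinants and the resultant equal 1, so $\rho=\Res(f,g)$. The claim now follows from Theorem~\ref{thm:curve} and \eqref{eq:jacobian}.
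\end{proof}

For two cubics in $\P^5$, this expresses the local index through four involutions. Three come from the plane quartic $G^o$, as on a quintic threefold. The fourth comes from the pencil spanned by the two polars.

\subsection{Multiple planes}
There is an additive map
\[\spe:\GW(k((t)))\to\GW(k),\qquad\langle t^ja\rangle\mapsto\langle a(0)\rangle\quad(a\in k[[t]]^\times).\]
Indeed, a Grothendieck--Witt class is determined by its rank and its Witt class, and on Witt groups $\spe$ is the sum of the two residue homomorphisms \cite[IV.1.2]{MH73}.

By \cite[Th\'eor\`eme~2.1]{DM98}, in any characteristic the scheme of $r$-planes on a general complete intersection is empty or smooth of the expected dimension. The set $t\,k[[t]]$ is infinite, so the lifts of $F$ to $k[[t]]$ are Zariski dense among tuples over $k((t))$. We may therefore choose a lift $F_t$ all of whose planes over $k((t))$ are simple.

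\begin{defn}\label{def:multiple}
If $\Lambda\subset X$ is isolated but not simple, put
\[\seg(F,\Lambda):=\spe\Big(\sum_{\Lambda'}\seg(F_t,\Lambda')\Big),\]
where $\Lambda'$ runs over the planes of $\mb V(F_t)$ over $k((t))$ that specialize to $\Lambda$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main} for multiple $\Lambda$]
We use the argument of \cite{Pau22,PW21,McK22}, in a form that includes characteristic 2. Let $Z\subset\mb G_{k[[t]]}$ be the zero scheme of $\sigma_{F_t}$, and let $C=\mc O_{Z,\Lambda}$. Since $Z$ is quasi-finite at $\Lambda$ and $k[[t]]$ is henselian, $\Spec C$ is finite over $k[[t]]$, and it is open and closed in $Z$. Its generic fiber consists of the planes $\Lambda'$. The components of $\sigma_{F_t}$, together with $t$, form a system of parameters in a regular local ring. Hence $C$ is a complete intersection and is free over $k[[t]]$.

Work in a standard affine chart of $\mb G$ containing $\Lambda$, with the frames of Section~\ref{sec:local}. The Scheja--Storch construction \cite[Section~3]{SS75} gives a non-degenerate symmetric bilinear form $\phi$ on $C$ over $k[[t]]$, compatible with base change and with product decompositions. Over a field, the class of this form at an isolated zero is the local index \cite[Sections~2.3--2.4]{BW23}. Together with the simple case over $k((t))$, this gives
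\[[\phi\otimes k]=\ind_\Lambda\sigma_F,\qquad[\phi\otimes k((t))]=\sum_{\Lambda'}\seg(F_t,\Lambda').\]
Modulo $t$, the form $\phi\oplus\langle1\rangle$ is not alternating, so it has an orthogonal basis. This basis lifts to an orthogonal basis over $k[[t]]$ by Gram--Schmidt, and the diagonal entries are units. Thus $\spe[\phi\otimes k((t))]=[\phi\otimes k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For a section with isolated zeros, the local indices add up to the Euler number of $\mc E$ \cite[Theorem~1.1]{BW23}. The bundle and its orientation are defined over $\Z$. So over every field this Euler number is $\frac{e_{\mb C}+e_{\mb R}}2\langle1\rangle+\frac{e_{\mb C}-e_{\mb R}}2\langle-1\rangle$ \cite[Theorem~5.11 and Corollary~6.9]{BW23}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The limits of the Segre description}\label{sec:limits}
We prove the three parts of Theorem~\ref{thm:limits} in turn. Throughout, $k=\Q$.

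\subsection{Even-dimensional planes}
\begin{proof}[Proof of (i)]
Let $\lambda\in\Q^\times$. The substitution $x_n\mapsto\lambda x_n$ is a projective transformation that fixes $\Lambda$ pointwise. It replaces $P_n$ by $\lambda P_n$. In a fixed chart and trivialization, it therefore multiplies the Jacobian determinant by $\lambda^{r+1}\sim\lambda$. So the local index is multiplied by $\langle\lambda\rangle$.
\end{proof}

\subsection{Multiple lines}
\begin{proof}[Proof of (ii)]
For $\lambda\in\Q^\times$, consider the line $\ell=\mb V(x_1,x_2,x_3)$ on the quintic
\[F=x_1u^4+x_2u^3v+x_3v^4+\lambda x_1^3u^2.\]
Its Gau\ss{} curve $[u^4:u^3v:v^4]$ does not depend on $\lambda$. In the chart $x_j=\xi_ju+\eta_jv$ we have
\[\sigma_F=(\xi_1+\lambda\xi_1^3,\ \eta_1+\xi_2+3\lambda\xi_1^2\eta_1,\ \eta_2+3\lambda\xi_1\eta_1^2,\ \lambda\eta_1^3,\ \xi_3,\ \eta_3).\]
The local algebra at the origin is $\Q[\eta_1]/(\eta_1^3)$, and the Jacobian determinant equals $3\lambda\eta_1^2$ in it. By \cite{KW19}, the local index is the class of the form $(a,a')\mapsto\tau(aa')$, where $\tau$ is any linear functional sending the Jacobian determinant to the dimension 3. This class is $\mb H+\langle\lambda\rangle$, which depends on $\lambda$.
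\end{proof}

\subsection{Two cubics}
\begin{proof}[Proof of (iii)]
For $s,t\in\Q$, consider pairs of cubics with
\[P_1=(u^2,s\,uv),\quad P_2=(v^2,t\,uv),\quad P_3=(t\,uv,u^2),\quad P_4=(s\,uv,v^2).\]
Let $W_{s,t}\subset S_2\otimes\Q^2$ be the span of these vectors. Expanding $\det A_P$ along the four rows indexed by $u^3$ and $v^3$ leaves two $2\times2$ blocks, and gives
\[\det A_P=(1-s^2)(1-t^2).\]
The group $H=\PGL_2\times\PGL_2$ acts on subspaces of $S_2\otimes\Q^2$. Let $\Gamma\subset\PGL_2$ be the Klein four-group generated by $(u,v)\mapsto(u,-v)$ and $(u,v)\mapsto(v,u)$. Embedded diagonally in $H$, it fixes each $W_{s,t}$. So $\Gamma$ consists of symmetries of the Gau\ss{} map.

\emph{Step 1: the product of indices over a $\Gamma$-invariant zero-cycle on $\Pi\setminus Q$ is $\pm1$ up to squares.} The generators of $\Gamma$ act on $\Pi$ by $b_1\mapsto-b_1$ and $b_0\leftrightarrow b_2$. They preserve $q$. The forms $b_1$, $b_0+b_2$, and $b_0-b_2$ are eigenvectors with distinct characters. So the only geometric fixed points of $\Gamma$ are $[0:1:0]$ and $[1:0:\pm1]$, and their indices are $\pm1$.

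Consider the $\Gamma$-orbit of any other closed point. One of the three eigenvectors, say $h$, vanishes nowhere on it. The orbit contributes the product of the $\Gamma$-invariant function $q/h^2$ over its geometric points. These points split into $\Gamma$-orbits of a common size 2 or 4, which are permuted by the Galois group. The product of $q/h^2$ over a set of orbit representatives is therefore rational, and the contribution is its square or its fourth power.

\emph{Step 2: the local index is often different from $\langle\pm1\rangle$.} Take integers $s\equiv2\pmod9$ and $t\equiv0\pmod3$. Then $\det A_P$ has 3-adic valuation 1. So no invariant zero-cycle computes the local index. Such pairs $(s,t)$ are Zariski dense in $\mb A^2$.

\emph{Step 3: these examples are Zariski dense.} The conclusion of Step 2 is unaffected by changing coordinates, by changing the basis $F_1,F_2$, and by adding terms in $(x_1,\ldots,x_4)^2$. It remains to show that the $H$-orbits of the $W_{s,t}$ are dense in the 8-dimensional Grassmannian of 4-dimensional subspaces of $S_2\otimes\Q^2$. We work over $\overline\Q$.

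The space $W_{s,t}$ is the kernel of the map $f\otimes\xi\mapsto C(f)\xi$, where
\[C(f_0u^2+f_1uv+f_2v^2)=\begin{pmatrix}f_1&-tf_0-sf_2\\-sf_0-tf_2&f_1\end{pmatrix}.\]
The stabilizer of $W_{s,t}$ in $H$ permutes the points $[l]\in\P(S_1)$ with $\det C(l^2)=0$. For $l=u+\theta v$, this equation reads $4\theta^2=(s+t\theta^2)(t+s\theta^2)$, and it has four distinct roots for general $s,t$. So the stabilizer has finite image in the first factor of $H$.

If $(1,g)$ lies in the stabilizer, then $C(f)g=g'C(f)$ for some matrix $g'$ and all $f$. Taking $f=uv$ gives $g'=g$. For $s^2\neq t^2$, it follows that $g$ commutes with both off-diagonal matrix units, and so is scalar. Thus the stabilizer is finite, and the orbit of a general $W_{s,t}$ has dimension 6.

The group $\Gamma$ has no non-zero invariants in the Lie algebra of $H$, and hence none in the tangent space of the orbit. It acts trivially on the 2-dimensional tangent space of the family $W_{s,t}$. These two tangent spaces therefore meet only in zero, and together they span a space of dimension 8. The map from $H\times\mb A^2$ to the Grassmannian is thus dominant.
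\end{proof}

\begin{thebibliography}{McK22}
\bibitem[BW23]{BW23} T.~Bachmann and K.~Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu \textbf{22} (2023), 681--746.

\bibitem[DM98]{DM98} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[ES03]{ES03} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

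\bibitem[EMP25]{EMP} F.~Espreafico, S.~McKean, and S.~Pauli, \emph{Quadratic Segre indices}, arXiv:2506.01547.

\bibitem[FK13]{FK13} S.~Finashin and V.~Kharlamov, \emph{Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. (2013), 3639--3646.

\bibitem[FK15]{FK15} S.~Finashin and V.~Kharlamov, \emph{Abundance of 3-planes on real projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015), 171--199.

\bibitem[FK21]{FK21} S.~Finashin and V.~Kharlamov, \emph{Segre indices and Welschinger weights as options for invariant count of real lines}, Int. Math. Res. Not. (2021), 4051--4078.

\bibitem[KW19]{KW19} J.~L.~Kass and K.~Wickelgren, \emph{The class of Eisenbud--Khimshiashvili--Levine is the local $\mathbf A^1$-Brouwer degree}, Duke Math. J. \textbf{168} (2019), 429--469.

\bibitem[KW21]{KW21} J.~L.~Kass and K.~Wickelgren, \emph{An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. \textbf{157} (2021), 677--709.

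\bibitem[McK22]{McK22} S.~McKean, \emph{Circles of Apollonius two ways}, arXiv:2210.13288.

\bibitem[MH73]{MH73} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[OT14]{OT14} C.~Okonek and A.~Teleman, \emph{Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. \textbf{688} (2014), 219--241.

\bibitem[Pau22]{Pau22} S.~Pauli, \emph{Quadratic types and the dynamic Euler number of lines on a quintic threefold}, Adv. Math. \textbf{405} (2022); arXiv:2006.12089.

\bibitem[PW21]{PW21} S.~Pauli and K.~Wickelgren, \emph{Applications to $\mathbb A^1$-enumerative geometry of the $\mathbb A^1$-degree}, Res. Math. Sci. \textbf{8} (2021); arXiv:2010.09374.

\bibitem[SS75]{SS75} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Seg42]{Seg42} B.~Segre, \emph{The non-singular cubic surfaces}, Oxford University Press, 1942.
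\end{thebibliography}
\end{document}
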